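\documentclass{amsart}
\usepackage{amsmath,amssymb,amscd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\sE}{\mathcal{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\CK}{\mathcal{CK}}
\newcommand{\SH}{\mathcal{SH}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sch}{\mathbf{Sch}}
\newcommand{\Sm}{\mathbf{Sm}}
\newcommand{\MGL}{\mathrm{MGL}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\eff}{\mathrm{eff}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\OC}{\Omega^{CK}}

\begin{document}
\title[Connective $K$-theory and cobordism]{Connective algebraic $K$-theory and algebraic cobordism: a short proof}
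\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be a field of characteristic zero, and let $\CK'_{*,*}$ be the Borel--Moore homology theory attached to the effective cover of the algebraic $K$-theory spectrum. Dai and Levine proved that the classifying map $\Omega_*\otimes_\LL\Z[\beta]\to\CK'_{2*,*}$ is an isomorphism on quasi-projective $k$-schemes. We give a short proof of their theorem which uses neither $\MGL$ nor the homotopy coniveau tower. The main step is a direct induction showing that the degree $n$ part of $\Omega_*(X)\otimes_\LL\Z[\beta]$ embeds in $G_0(X)$ when $\dim X\le n+1$. The identification with Cai's groups, Dai's theorem on $G_0$ and the existence of fundamental classes follow as corollaries.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The topological spectrum $ku$ has coefficient ring $\Z[\beta]$. Killing $\beta$ gives integral homology, and inverting $\beta$ gives periodic $K$-theory. Over a field $k$ of characteristic zero there are three natural algebraic analogues. The first comes from the algebraic cobordism of Levine and Morel \cite{LM}: it is $\OC_*:=\Omega_*\otimes_\LL\Z[\beta]$, where $\LL\to\Z[\beta]$ classifies the formal group law $u+v-\beta uv$. The second was defined by Cai \cite{Cai}, using the filtration of coherent sheaves by dimension of support. The third is the Borel--Moore homology $\CK'_{*,*}$ of the effective cover $\CK$ of Voevodsky's $K$-theory spectrum.

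Dai and Levine showed that the three agree in bidegrees $(2n,n)$. Their main result \cite[theorem 6.3]{DL} is that the classifying map
\[
\theta:\OC_n(X)\to\CK'_{2n,n}(X)
\]
is an isomorphism for every quasi-projective $k$-scheme $X$ and every integer $n$. We give a short proof of this statement (theorem~\ref{thm:main}).

The proof in \cite{DL} computes $\CK'$ with the homotopy coniveau tower \cite{LevHC} and its localization theorem. It then matches a boundary map in $\CK'$ with a divisor map in $\Omega_*$ by lifting both to $\MGL$. This step uses the isomorphism $\Omega_*\cong\MGL'_{2*,*}$ of \cite{LevComp}, and hence the Hopkins--Morel--Hoyois theorem \cite{Hoyois}. The method was extended to other spectra by Levine \cite{LevLand} and Levine--Tripathi \cite{LT}; these extensions also rest on that theorem.

We reverse the order of the argument. We first prove that the natural map
\[
\gamma:\OC_n(X)\to G_0(X)
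\]
is bijective if $\dim X\le n$ and injective if $\dim X\le n+1$ (proposition~\ref{prop:key}). In \cite[corollary 6.4]{DL} this is deduced from the main theorem, but it has a direct proof in which each half feeds the other. Injectivity in degree $n-1$ gives bijectivity in degree $n$. Bijectivity assigns a class in $\OC_n$ to each coherent sheaf with support of dimension at most $n$. The formal group law shows that the class of a divisor with smooth components is its first Chern class, and this gives injectivity in degree $n$. The main theorem follows because $\CK'_{2n,n}$ is determined by closed subsets of dimension at most $n+1$. No boundary map in $\CK'$ has to be computed.

Apart from the construction of the theories and of $\theta$, we use four results: resolution of singularities, Quillen's localization theorem, the generalized degree formula of \cite{LM}, and Morel's connectivity theorem in a form given by Bachmann \cite{Bach}. The degree formula supplies generators of $\Omega_*(X)$ and says nothing about relations. It comes from the localization sequence for $\Omega_*$ and the computation of $\Omega_*$ of a field, both of which are also used in \cite{DL}. We do not use the slices of $K$-theory, or the comparisons of $\Omega_*$ with Chow groups, with $K_0$ or with $G_0$.

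Several ideas are borrowed. Constructing an inverse on cycles and checking that it kills principal divisors is the plan of the comparison with Chow groups in \cite[\S4.5]{LM}. Induction on dimension, with relations coming from rational functions, is the plan of \cite{LevComp} and \cite{DL}. Our calculation with divisors is that of \cite[lemma 7.1]{DL} read backwards; there it serves to study pull-backs, once the main theorem is known. The statements in \S\ref{sec:cover} also appear in \cite{DL}, mostly with other proofs. The contribution of this note is the direct proof of proposition~\ref{prop:key} and the deduction of the theorem from it. No result of \cite{DL} is assumed.

Throughout, $k$ has characteristic zero, $\Sch/k$ is the category of quasi-projective $k$-schemes and $\Sm/k$ is the subcategory of smooth ones. We write $\SH(k)$ for the motivic stable homotopy category, and $\SH^\eff(k)$ for the localizing subcategory generated by the spectra $\Sigma^\infty_TU_+$, $U\in\Sm/k$. The Lazard ring $\LL$ is graded so that $\beta$ has degree $1$. If $H$ is a functor on $\Sch/k$, covariant for projective morphisms, we put
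\[
H(X_{\le r}):=\varinjlim_W H(W),
\]
where $W$ runs over the reduced closed subschemes of $X$ of dimension at most $r$. This is again covariant for projective morphisms. By d\'evissage, $G_0(X_{\le r})$ is the Grothendieck group of the category $\sM_{(r)}(X)$ of coherent sheaves with support of dimension at most $r$.

\section{$K$-theory and its effective cover}\label{sec:cover}

We begin with the definition of $\theta$. Let $\sE$ be a commutative monoid in $\SH(k)$ with an orientation $c\in\sE^{2,1}(\PP^\infty,*)$. For $X$ closed in some $M\in\Sm/k$ of pure dimension $m$, put
\[
\sE'_{a,b}(X):=\sE^{2m-a,m-b}_X(M).
\]
The following structures are constructed in \cite[theorem 3.4 and \S4]{LevOr}, naturally in $(\sE,c)$.
\begin{enumerate}
\item[(a)] The groups $\sE'_{a,b}(X)$ depend only on $X_\red$ and are covariant for projective morphisms. For $W\subset X$ closed, with complement $U$, there is a long exact sequence
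\[
\cdots\to\sE'_{a+1,b}(U)\to\sE'_{a,b}(W)\to\sE'_{a,b}(X)\to\sE'_{a,b}(U)\to\cdots.
\]
\item[(b)] There is a homomorphism $\vartheta_\sE:\Omega_n(X)\to\sE'_{2n,n}(X)$ sending $[f:Y\to X]$ to $f_*(1_Y)$. It respects projective push-forward, external products and first Chern classes. In particular it is $\LL$-linear, where $\LL$ acts on the target through the formal group law of $\sE$.
\end{enumerate}

Let $\sK$ be the commutative monoid representing algebraic $K$-theory \cite{PPR}, so that $\sK^{p,q}(U)=K_{2q-p}(U)$ for $U\in\Sm/k$. We give it the standard orientation, with $c_1(L)=1-[L^{-1}]$ in $\sK^{2,1}(U)=K_0(U)$. Its formal group law is $u+v-\beta uv$, where $\beta\in\sK^{-2,-1}(k)$ is the Bott element. Quillen's localization theorem gives $\sK'_{2n,n}(X)=G_0(X)$ for all $n$, and multiplication by $\beta$ becomes the identity of $G_0(X)$. The push-forward maps are the usual ones, $[\sF]\mapsto\sum_i(-1)^i[R^if_*\sF]$. Indeed, the usual maps induce the same first Chern class, and push-forwards with supports are uniquely determined by the orientation \cite[\S1]{LevOr}; see also \cite{Jin}.

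Let $\rho:\CK:=f_0\sK\to\sK$ be the effective cover, that is, the universal map to $\sK$ from an object of $\SH^\eff(k)$. By definition,
\begin{equation}\label{eq:adj}
\rho:\CK^{p,q}(F)\xrightarrow{\ \sim\ }\sK^{p,q}(F)\qquad\text{for }F\in\Sigma_T^q\SH^\eff(k).
\end{equation}
Apply this with $q=0$ to the smash powers of $\CK$, and with $q=1$ to $(\PP^\infty,*)$ and $(\PP^1,*)$, which are built from the cells $T^{\wedge i}$, $i\ge1$. It follows that the multiplication and orientation of $\sK$ lift uniquely to $\CK$ (compare \cite[\S3]{LevLand}). The coefficients of the formal group law of $\CK$ lie in the groups $\CK^{2q,q}(k)$ with $q\le0$, where $\rho$ is bijective. So $\beta$ lifts uniquely, and this law is again $u+v-\beta uv$.

Write $\CK_n(X):=\CK'_{2n,n}(X)$. By (b), $\vartheta_\CK$ induces the $\Z[\beta]$-linear \emph{classifying map} $\theta$. We thus have maps
\[
\OC_n(X)\xrightarrow{\ \theta\ }\CK_n(X)\xrightarrow{\ \rho\ }G_0(X),\qquad\gamma:=\rho\circ\theta,
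\]
all commuting with projective push-forward.

For $U\in\Sm/k$ irreducible, let $\CK^{p,q}(k(U))$ be the colimit of $\CK^{p,q}(V)$ over the non-empty open subsets $V\subset U$.

\begin{lem}\label{lem:conn}
We have $\CK^{p,q}(k(U))=0$ for $p>q$.
\end{lem}

\begin{proof}
We use the following result \cite[proposition 4(3)]{Bach}. Let $\sE\in\SH^\eff(k)$, and suppose that the Nisnevich sheaf associated to $\sE^{p,0}$ vanishes for all $p>0$. Then the sheaf associated to $\sE^{p,q}$ vanishes for all $p>q$. (Such an $\sE$ is built from the spectra $S^i\wedge\Sigma^\infty_TV_+$ with $i\ge0$, and these have the stated vanishing by Morel's connectivity theorem \cite{Morel}.)

By \eqref{eq:adj}, $\CK^{p,0}(V)=K_{-p}(V)=0$ for $V\in\Sm/k$ and $p>0$. So the result applies to $\CK$. Now take the stalk at the generic point of $U$.
\end{proof}

\begin{prop}\label{prop:CK}
Let $X\in\Sch/k$ have dimension at most $d$.
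\begin{enumerate}
\item If $d\le n$, then $\rho:\CK_n(X)\to G_0(X)$ is bijective.
\item The map $\CK_n(X_{\le d-1})\to\CK_n(X)$ is surjective if $d>n$, and bijective if $d>n+1$.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume that $X$ is reduced. Consider the closed subsets $W$ of dimension less than $d$ such that $U:=X\setminus W$ is smooth of pure dimension $d$, or empty. They are cofinal among the closed subsets of dimension less than $d$. With $q:=d-n$, we have $\CK'_{a,n}(U)=\CK^{2d-a,q}(U)$ for all $a$.

If $q\le0$, then $\rho$ is bijective on these groups by \eqref{eq:adj}. Induction on $d$, the sequence (a) and the five lemma show that $\rho:\CK'_{a,n}(X)\to\sK'_{a,n}(X)$ is bijective for all $a$. This proves (1).

For (2), take the colimit of the sequences (a) over $W$. We get an exact sequence
\[
\bigoplus_\eta\CK^{2q-1,q}(k(\eta))\to\CK_n(X_{\le d-1})\to\CK_n(X)\to\bigoplus_\eta\CK^{2q,q}(k(\eta)),
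\]
where $\eta$ runs over the points of $X$ of dimension $d$. By lemma~\ref{lem:conn}, the last term vanishes for $q\ge1$ and the first for $q\ge2$.
\end{proof}

\section{Algebraic cobordism and $G$-theory}\label{sec:cob}

For $Y\in\Sm/k$ irreducible, $\OC_*(Y)$ is a ring with unit $1_Y$ in degree $\dim Y$, and a line bundle $L$ has a class $c_1(L)$ in degree $\dim Y-1$. We will use the projection formula and the relations
\begin{equation}\label{eq:fgl}
c_1(L\otimes L')=c_1(L)+c_1(L')-\beta c_1(L)c_1(L'),\qquad c_1(\sO_Y(E))=i_*(1_E),
\end{equation}
where $i:E\to Y$ is the inclusion of a smooth divisor. These hold by the construction of $\Omega_*$ \cite[chapter 2]{LM}. The map $\gamma$ satisfies
\begin{equation}\label{eq:gamma}
\gamma(\beta x)=\gamma(x),\qquad\gamma(1_Y)=[\sO_Y],\qquad\gamma(c_1(L))=1-[L^{-1}].
\end{equation}

The only further fact about cobordism needed for the main theorem is the generalized degree formula.

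\begin{thm}[{\cite[theorem 4.4.7, with theorem 1.2.7]{LM}}]\label{thm:degree}
Let $X\in\Sch/k$. For each integral closed subscheme $Z\subset X$, choose a projective birational morphism $\tilde Z\to Z$ with $\tilde Z$ smooth. Then the classes $[\tilde Z\to X]$ generate $\Omega_*(X)$ as an $\LL$-module.
\end{thm}

Thus $\OC_n(X)$ is generated as a group by the classes $\beta^{n-\dim Z}[\tilde Z\to X]$ with $\dim Z\le n$. In particular $\OC_n(X)=0$ for $n<0$, and
\begin{equation}\label{eq:onto}
\OC_n(X_{\le r})\to\OC_n(X)\quad\text{is surjective for }r\ge n.
\end{equation}

On the side of $G$-theory we need the following form of the localization sequence.

\begin{lem}\label{lem:ker}
Suppose that $\dim X\le n+1$. The kernel of $G_0(X_{\le n})\to G_0(X)$ is generated by elements
\[
\pi_*\bigl([\sO_D]-[\sO_{D'}]\bigr),
\]
where $\pi:Y\to X$ is projective, $Y$ is smooth and irreducible of dimension $n+1$, and $D,D'$ are linearly equivalent effective divisors on $Y$ whose irreducible components are smooth.
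\end{lem}

\begin{proof}
We may assume that $X$ is reduced. Quillen's localization theorem \cite[\S7]{Quillen} gives an exact sequence
\[
\bigoplus_{\dim\eta=n+1}k(\eta)^\times\xrightarrow{\ \partial_X\ }G_0(X_{\le n})\to G_0(X).
\]
Localization sequences are compatible with projective push-forward and flat pull-back.

Take $f\in k(\eta)^\times$. By resolution of singularities \cite{Hir}, there is a projective $\pi:Y\to X$, birational onto the closure of $\eta$, such that $Y$ is smooth, $f$ extends to a morphism $Y\to\PP^1$, and the components of $\operatorname{div}f$ are smooth. Then $\partial_X(f)=\pi_*\partial_Y(f)$.

If $f$ is algebraic over $k$, it is a unit on $Y$ and $\partial_Y(f)=0$. Otherwise $f:Y\to\PP^1$ is flat. The coordinate $t$ of $\PP^1$ has boundary $\pm([\sO_0]-[\sO_\infty])$ by \cite[\S7, lemma 5.16]{Quillen}. Pulling back gives $\partial_Y(f)=\pm([\sO_D]-[\sO_{D'}])$, with $D=f^*(0)$ and $D'=f^*(\infty)$.
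\end{proof}

\begin{prop}\label{prop:key}
For $X\in\Sch/k$, the map $\gamma:\OC_n(X)\to G_0(X)$ is
\begin{enumerate}
\item bijective if $\dim X\le n$;
\item injective if $\dim X\le n+1$.
\end{enumerate}
\end{prop}

\begin{proof}
We use induction on $n$, for all $X$ at once. Both assertions are trivial for $n<0$.

\smallskip
\emph{Step 1: assertion (2) for $n-1$ implies assertion (1) for $n$.} Let $\dim X\le n$. The classes $[\sO_Z]$ of the integral closed subschemes generate $G_0(X)$. Moreover, $\gamma(\beta^{n-\dim Z}[\tilde Z\to X])$ differs from $[\sO_Z]$ by a class supported in smaller dimension. Induction on $\dim Z$ shows that $\gamma$ is surjective.

Let $X_1,\dots,X_s$ be the $n$-dimensional irreducible components of $X$. By theorem~\ref{thm:degree}, any $x\in\OC_n(X)$ can be written
\begin{equation}\label{eq:decomp}
x=\sum_jm_j[\tilde X_j\to X]+\beta y,\qquad m_j\in\Z,\quad y\in\OC_{n-1}(X).
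\end{equation}
By \eqref{eq:onto}, $\gamma(y)$ is supported in dimension less than $n$. So $m_j$ is the length of $\gamma(x)$ at the generic point of $X_j$. If $\gamma(x)=0$, then all $m_j$ vanish and $\gamma(y)=\gamma(x)=0$. By (2) for $n-1$ we get $y=0$, and hence $x=0$.

\smallskip
\emph{Step 2: assertion (1) for $n$ implies assertion (2) for $n$.} For every $X\in\Sch/k$, assertion (1) allows us to define
\[
\psi:G_0(X_{\le n})\xrightarrow{\ \gamma^{-1}\ }\OC_n(X_{\le n})\to\OC_n(X).
\]
This map commutes with projective push-forward and is surjective by \eqref{eq:onto}. The composite $\gamma\psi$ is the natural map $G_0(X_{\le n})\to G_0(X)$.

Let $Y$ be smooth and irreducible of dimension $n+1$, and let $D$ be an effective divisor on $Y$ with smooth components. We claim that
\begin{equation}\label{eq:div}
\psi[\sO_D]=c_1(\sO_Y(D))\quad\text{in }\OC_n(Y).
\end{equation}
This is clear for $D=0$. Suppose it holds for $D$, put $L=\sO_Y(D)$, and let $i:E\to Y$ be a smooth prime divisor, possibly a component of $D$. There is an exact sequence
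\[
0\to i_*i^*L^{-1}\to\sO_{D+E}\to\sO_D\to0,
\]
and \eqref{eq:gamma} gives $[i^*L^{-1}]=\gamma(1_E-\beta c_1(i^*L))$ in $G_0(E)$. Hence, by the projection formula and \eqref{eq:fgl},
\begin{align*}
\psi[\sO_{D+E}]&=c_1(L)+i_*\bigl(1_E-\beta c_1(i^*L)\bigr)\\
&=c_1(L)+c_1(\sO_Y(E))-\beta c_1(L)c_1(\sO_Y(E))\\
&=c_1(\sO_Y(D+E)).
\end{align*}
Adding one component at a time proves \eqref{eq:div}.

Now let $\dim X\le n+1$. For each generator in lemma~\ref{lem:ker},
\[
\psi\,\pi_*\bigl([\sO_D]-[\sO_{D'}]\bigr)=\pi_*\bigl(c_1(\sO_Y(D))-c_1(\sO_Y(D'))\bigr)=0.
\]
So $\psi$ vanishes on the kernel of $\gamma\psi$. Since $\psi$ is surjective, $\gamma$ is injective.
\end{proof}

\section{The comparison theorem}

\begin{thm}[Dai--Levine]\label{thm:main}
Let $k$ be a field of characteristic zero. For every quasi-projective $k$-scheme $X$, the classifying map
\[
\theta:\Omega_*(X)\otimes_\LL\Z[\beta]\to\CK'_{2*,*}(X)
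\]
is an isomorphism.
\end{thm}

\begin{proof}
Fix a degree $n$ and use induction on $d=\dim X$, starting from the empty scheme. If $d\le n$, then $\rho$ and $\gamma=\rho\theta$ are bijective by propositions~\ref{prop:CK}(1) and~\ref{prop:key}(1). So $\theta$ is bijective.

If $d>n$, consider the commutative square
\[
\begin{CD}
\OC_n(X_{\le d-1})@>>>\OC_n(X)\\
@V{\theta}VV@VV{\theta}V\\
\CK_n(X_{\le d-1})@>>>\CK_n(X).
\end{CD}
\]
The left map is bijective by induction. The horizontal maps are surjective by \eqref{eq:onto} and proposition~\ref{prop:CK}(2). So the right map is surjective. If $d=n+1$, it is injective because $\gamma=\rho\theta$ is injective, by proposition~\ref{prop:key}(2). If $d>n+1$, it is injective because the top map is surjective and the bottom map is bijective, by proposition~\ref{prop:CK}(2).
\end{proof}

\section{Cai's groups and fundamental classes}

We finish by recovering the results that accompany the theorem in \cite{DL}. The first is the identification with Cai's groups \cite[theorem 5.4]{DL}.

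\begin{cor}
For $X\in\Sch/k$ there are natural isomorphisms
\[
\OC_n(X)\cong\CK'_{2n,n}(X)\cong\im\bigl(K_0(\sM_{(n)}(X))\to K_0(\sM_{(n+1)}(X))\bigr).
\]
\end{cor}

\begin{proof}
Repeated use of proposition~\ref{prop:CK}(2) gives $\CK_n(X)\cong\CK_n(X_{\le n+1})$. By theorem~\ref{thm:main} and proposition~\ref{prop:key}(2), $\rho$ embeds this group in $G_0(X_{\le n+1})$. By proposition~\ref{prop:CK}, it is a quotient of $\CK_n(X_{\le n})\cong G_0(X_{\le n})$.
\end{proof}

The second is the theorem of Dai \cite{Dai}.

\begin{cor}
For $X\in\Sch/k$, the map $\Omega_*(X)\otimes_\LL\Z[\beta,\beta^{-1}]\to G_0(X)[\beta,\beta^{-1}]$ is an isomorphism.
\end{cor}

\begin{proof}
Each graded piece of the source is the colimit of the groups $\OC_n(X)$ under multiplication by $\beta$. Apply proposition~\ref{prop:key}(1) for $n\ge\dim X$.
\end{proof}

Finally, let $X$ have pure dimension $d$. Following \cite[\S7]{DL}, define its fundamental class by $[X]_{CK}:=\gamma^{-1}[\sO_X]\in\OC_d(X)$.

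\begin{cor}
If $f:X'\to X$ is an l.c.i.\ morphism of equidimensional schemes in $\Sch/k$, then $f^*[X]_{CK}=[X']_{CK}$. The class $[X]_{CK}$ maps to $[\sO_X]\beta^d$ in $G_0(X)[\beta,\beta^{-1}]$, and to the cycle of $X$ in $\CH_d(X)$.
\end{cor}

\begin{proof}
The functor $G_0[\beta,\beta^{-1}]$ is an oriented Borel--Moore homology theory (see \cite[\S2.3]{GK}), and $\Omega_*$ is the universal such theory \cite[theorem 7.1.3]{LM}. The resulting morphism sends $[g:Y\to X]$ to $g_*[\sO_Y]\beta^{\dim Y}$, so it induces $x\mapsto\gamma(x)\beta^n$ on $\OC_n$. Hence $\gamma$ commutes with l.c.i.\ pull-back, and the first assertion follows from $f^*[\sO_X]=[\sO_{X'}]$. The image in $G_0(X)[\beta,\beta^{-1}]$ is as stated by definition.

For the image in $\CH_d(X)$, write $[X]_{CK}$ as in \eqref{eq:decomp}. Then $m_j$ is the length of $\sO_X$ at the generic point of $X_j$. The map to $\CH_*(X)$ kills $\beta y$ and sends $[\tilde X_j\to X]$ to $[X_j]$.
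\end{proof}

\begin{thebibliography}{99}

\bibitem{Bach} Bachmann, T., \emph{The generalized slices of Hermitian $K$-theory}. J. Topol. \textbf{10} (2017), 1124--1144.

\bibitem{Cai} Cai, S., \emph{Algebraic connective $K$-theory and the niveau filtration}. J. Pure Appl. Algebra \textbf{212} (2008), 1695--1715.

\bibitem{Dai} Dai, S., \emph{Algebraic cobordism and Grothendieck groups over singular schemes}. Homology Homotopy Appl. \textbf{12} (2010), 93--110.

\bibitem{DL} Dai, S. and Levine, M., \emph{Connective algebraic $K$-theory}. arXiv:1212.0228 (2012). Statement numbers refer to this version.

\bibitem{GK} Gonz\'alez, J.\,L. and Karu, K., \emph{Universality of $K$-theory}. arXiv:1301.3815 (2013).

\bibitem{Hir} Hironaka, H., \emph{Resolution of singularities of an algebraic variety over a field of characteristic zero, I, II}. Ann. of Math. \textbf{79} (1964), 109--326.

\bibitem{Hoyois} Hoyois, M., \emph{From algebraic cobordism to motivic cohomology}. J. Reine Angew. Math. \textbf{702} (2015), 173--226.

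\bibitem{Jin} Jin, F., \emph{Algebraic $G$-theory in motivic homotopy categories}. arXiv:1806.03927 (2018).

\bibitem{LevHC} Levine, M., \emph{The homotopy coniveau tower}. J. Topol. \textbf{1} (2008), 217--267.

\bibitem{LevOr} Levine, M., \emph{Oriented cohomology, Borel--Moore homology, and algebraic cobordism}. Michigan Math. J. \textbf{57} (2008), 523--572.

\bibitem{LevComp} Levine, M., \emph{Comparison of cobordism theories}. J. Algebra \textbf{322} (2009), 3291--3317.

\bibitem{LevLand} Levine, M., \emph{Motivic Landweber exact theories and their effective covers}. Homology Homotopy Appl. \textbf{17} (2015), 377--400.

\bibitem{LM} Levine, M. and Morel, F., \textbf{Algebraic cobordism}. Springer Monographs in Mathematics, Springer, Berlin, 2007.

\bibitem{LT} Levine, M. and Tripathi, G.\,S., \emph{Quotients of MGL, their slices and their geometric parts}. Doc. Math., Extra Vol. Merkurjev (2015), 407--442.

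\bibitem{Morel} Morel, F., \emph{The stable $\mathbb{A}^1$-connectivity theorems}. $K$-Theory \textbf{35} (2005), 1--68.

\bibitem{PPR} Panin, I., Pimenov, K. and R\"ondigs, O., \emph{On Voevodsky's algebraic $K$-theory spectrum}. Algebraic topology, Abel Symp. \textbf{4}, Springer, Berlin, 2009, 279--330.

\bibitem{Quillen} Quillen, D., \emph{Higher algebraic $K$-theory I}. Lecture Notes in Math. \textbf{341}, Springer, Berlin, 1973, 85--147.

\end{thebibliography}
\end{document}
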